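# Probabilistic cellular automata, almost sure coupling, and perfect sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ergodic deterministic cellular automaton is nilpotent. We extend this theorem to probabilistic cellular automata (PCA) on $\mathbb Z^d$. Run a PCA from a given configuration and from equilibrium with the same random samples, and let $\tau$ be the last time the two trajectories differ at the origin. For $d=1$, we prove that if $\tau$ is almost surely finite for every initial configuration, then all trajectories coalesce exponentially fast. For $d\ge2$, the same holds if $\tau$ has a moment of some fixed order larger than $d(d-1)$. No uniformity, monotonicity or positivity of the rates is assumed. The invariant measure can then be sampled exactly in linear expected time. Last, we show that a deterministic automaton on $\mathbb Z$ is nilpotent as soon as it converges to zero almost surely under every shift-invariant measure, and that this fails in every higher dimension.

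**AMS classification:** 37B15, 60J05, 60K35, 68Q80.

## 1 Introduction

A *deterministic cellular automaton* (DCA) rewrites a configuration of letters on $\mathbb Z^d$ by applying one local rule at all cells at once. In a *probabilistic cellular automaton* (PCA), the rule prescribes a distribution, and the cells draw their new letters independently. A PCA is *ergodic* if its law converges to the same limit from every initial state. We ask when a PCA that forgets its initial state has to forget it quickly.

*Ergodicity and nilpotency.* A DCA is *nilpotent* if one of its iterates is a constant map. Bušić, Mairesse and Marcovici [4, Theorem 3.3] proved, using a theorem of Guillon and Richard [6], that an ergodic DCA on $\mathbb Z$ is nilpotent. Salo [9] obtained the result on $\mathbb Z^d$. Salo and Törmä [10] extended it to residually finite solvable groups and groups of polynomial growth. These extensions rely on spatially periodic configurations, which independent noise destroys.

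*Perfect sampling.* Coupling from the past [8] samples the invariant measure exactly, provided that all trajectories coalesce. This is known for ergodic monotone PCA [3], and for PCA whose envelope is ergodic [4, Theorem 4.5]. For $d=1$ and positive rates, Bérard [1] builds a coupling that coalesces exponentially fast, assuming that convergence is exponential uniformly in the initial state.

We obtain three results.

*On ergodicity.* Theorem 2.2 extends the theorems of [4] and [9] to PCA. Its hypothesis concerns each trajectory separately, and for $d=1$ it involves no rate at all. Its conclusion is exponential coalescence of all trajectories.

*On sampling.* Under this hypothesis, a block version of the envelope algorithm runs in linear expected time (Corollary 4.2).

*On DCA.* In the theorem of [4], almost sure convergence under shift-invariant initial measures suffices. This is specific to $d=1$ (Theorem 5.1).

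The outline of our proofs comes from [6] and [9]: find a blocking word by Baire's theorem, cut out perturbations that die, and superpose them. We carry it out around a random stationary trajectory. For $d\ge 2$, an entropy estimate replaces periodicity. We do not know whether the moment condition for $d\ge2$ can be removed, and we do not claim that its order is optimal.

Section 2 contains the definitions and the main theorem. Section 3 treats pairs of trajectories. Section 4 completes the proof and gives the algorithm. Section 5 deals with DCA.

## 2 Probabilistic cellular automata

Let $\mathcal A$ be a finite alphabet with at least two letters, and let $X=\mathcal A^{\mathbb Z^d}$. Distances are taken in the supremum norm, and $B_n=\{-n,\dots,n\}^d$. The cylinder defined by a finite pattern $u$ is written $[u]$. The letters $C,c,\gamma$ denote positive constants that may change from line to line.

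**Definition 2.1.** An *update function* of a PCA $P$ is a map $\phi:X\times[0,1]^{\mathbb Z^d}\to X$ such that $\phi(x,r)$ has law $\delta_xP$ when the *samples* $r(k)$ are independent and uniform. It is *local*, of radius $\rho\ge1$, if for some measurable $\psi$,
$$\phi(x,r)(k)=\psi\big((x(k+v),r(k+v))_{v\in B_\rho}\big).$$

Every PCA has a local update function, obtained by cutting $[0,1]$ into intervals whose lengths are the transition probabilities. We fix any local update function, and independent arrays of samples $(r^t)_{t\in\mathbb Z}$. For $s\le t$, let $\Phi_{s,t}:X\to X$ be the composition of the updates that use $r^s,\dots,r^{t-1}$. The *trajectory* of $x$ is $x^t=\Phi_{0,t}(x)$.

Averaging the iterates of a shift-invariant measure gives a shift-invariant measure $\pi$ with $\pi P=\pi$. We fix one, together with a *stationary trajectory* $(Z^t)_{t\in\mathbb Z}$. Thus $Z^t$ has law $\pi$, $Z^{t+1}=\phi(Z^t,r^t)$, and $(r^s)_{s\ge t}$ is independent of $\mathcal F_t=\sigma(Z^s,r^{s-1};\,s\le t)$. The law of $(Z,r)$ is invariant under translations of space and time.

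With $\sup\emptyset=0$, set
$$\tau(x)=\sup\{t\ge0: x^t(0)\ne Z^t(0)\},$$
$$p_t=\sup_{x,y}\mathbb P\big(x^t(0)\ne y^t(0)\big),\qquad q_t=\mathbb P\big(\exists x,y:\ x^t(0)\ne y^t(0)\big).$$
Both sequences are nonincreasing. The number $q_t$ is the probability that coupling from the past has not determined cell $0$ after going back $t$ steps.

**Theorem 2.2.** *For a PCA on $\mathbb Z^d$ with a local update function, the following are equivalent.*

*(i) If $d=1$: $\tau(x)<\infty$ almost surely, for every $x$. If $d\ge2$: there is $\kappa>d(d-1)$ such that $\mathbb E[\tau(x)^\kappa]<\infty$ for every $x$.*

*(ii) There are $C,c>0$ such that $q_t\le Ce^{-ct}$ for all $t$.*

*(iii) There is $m\ge1$ such that $|B_{\rho m}|\,q_m<1$.*

*In that case, for every initial measure $\mu$ and every finite set $K$, the total variation distance between the restrictions of $\mu P^t$ and $\pi$ to $K$ is at most $C|K|e^{-ct}$.*

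Only (i)⇒(ii) requires work. Indeed, (ii) implies (i), (iii) and the last assertion by union bounds. Moreover, if $\Phi_{0,s+m}(\cdot)(0)$ is not constant, then $\Phi_{s,s+m}(\cdot)(0)$ is not constant, and neither is $\Phi_{0,s}(\cdot)(k)$ for some $k\in B_{\rho m}$. These two events are independent. So $q_{s+m}\le|B_{\rho m}|q_mq_s$, and (iii) implies (ii).

**Example 2.3.** For an ergodic DCA, $\pi$ is the Dirac mass at a constant configuration [4], and $\tau(x)$ is a finite deterministic number. So (i) holds. Since $q_t\in\{0,1\}$, (ii) is nilpotency. We recover the theorems of [4] and [9].

**Example 2.4.** Take $d=1$ and letters $0,L,R$. A cell becomes $L$ or $R$, by a fair coin, if its left neighbor is $R$ or its right neighbor is $L$. Otherwise it becomes $0$. This PCA describes coalescing random walks, so $q_t\to0$. But a single walker visits the origin infinitely often. Convergence in probability therefore cannot replace (i). See also [2] for the limits of basic couplings.

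Grouping cells and samples into cubes of side $\rho$ preserves (i), and (ii) for the grouped system implies (ii) for the original one. **In the proofs we therefore assume $\rho=1$.**

Under (i), any two given trajectories almost surely end up agreeing at each cell, since both end up agreeing with $Z$. By Fubini's theorem, this extends to random initial pairs that are independent of the future samples. We refer to this as *eventual agreement*.

A *cluster* of a set of cells is one of its connected components, two cells being linked when their distance is at most $2$.

**Lemma 2.5.** *Fix the samples and a trajectory $(z^t)_{t\ge s}$. For another trajectory $x$, let $D_t(x)=\{k:x^t(k)\ne z^t(k)\}$.*

*(a) Each cell of $D_{t+1}(x)$ is within distance $1$ of $D_t(x)$.*

*(b) (Cutting.) If $I$ is a union of clusters of $\bigcup_{t\ge s}D_t(x)$, the sequence equal to $x^t$ on $I$ and to $z^t$ elsewhere is a trajectory.*

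*(c) (Adding.) Let $x_1,x_2,\dots$ be trajectories such that, at each time, the sets $D_t(x_j)$ are at mutual distance at least $3$. The sequence equal to $x_j^t$ on each $D_t(x_j)$ and to $z^t$ elsewhere is a trajectory.*

*Proof.* Part (a) is locality. In (b), a neighborhood $k+B_1$ that meets $I$ meets no other cluster, so the new sequence equals $x$ on it at all times. On any other neighborhood it equals $z$. In (c), at time $t$ a neighborhood meets at most one set $D_t(x_j)$, and (a) shows that its center is updated correctly. □

## 3 Coupling two trajectories

**Proposition 3.1.** *Under (i), $p_t$ decays exponentially.*

We assume (i) throughout this section.

### 3.1 Dimension one

A random configuration $Y$ is *admissible at time $s$* if it is $\mathcal F_s$-measurable. We then write $Y^t=\Phi_{s,t}(Y)$.

**Lemma 3.2.** *For every $\varepsilon>0$, there are a word $u$ on some $B_b$ and an integer $N$ such that every $Y\in[u]$ admissible at time $0$ satisfies*
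$$\mathbb P\big(Y^t=Z^t\text{ on }\{0,1\}\text{ for all }t\ge N\big)\ge1-\varepsilon .$$

*Proof.* Fix $z\in X$. The probability that $x^t=z^t$ on $\{0,1\}$ for all $t\ge N$ is a decreasing limit of locally constant functions of $x$. So the set of $x$ for which it is at least $1-\varepsilon/2$ is closed. As $N$ varies, these sets cover $X$. By Baire's theorem, one of them contains a cylinder $[u]$.

Increase $N$ so that, with probability at least $1-\varepsilon/2$, we have $z^t=Z^t$ on $\{0,1\}$ for all $t\ge N$. Conditioning on $\mathcal F_0$ in the first estimate gives the result. □

**Lemma 3.3.** *Let $\sigma_R$ be the supremum of $\mathbb P(\exists t\ge0:Y^t(0)\ne Z^t(0))$ over all $Y$ admissible at time $0$ and equal to $Z^0$ on $B_R$. Then $\sigma_R\to0$.*

*Proof.* The sequence is nonincreasing. Suppose that $\sigma_R>a>0$ for all $R$.

Given $\varepsilon>0$ and $R\geq1$, we first construct $M>R$ and a configuration $W$, admissible at time $0$ and equal to $Z^0$ outside $B_M\setminus B_R$, such that
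$$\mathbb P(W^M=Z^M)\ge1-3\varepsilon,\qquad \mathbb P(\exists t:\ W^t(0)\ne Z^t(0))\ge a-2\varepsilon. \tag{1}$$

Take $u,b,N$ from Lemma 3.2. By stationarity, there is a configuration $Y$, admissible at time $-N$ and equal to $Z^{-N}$ on $B_{R+N}$, whose trajectory differs from $Z$ at cell $0$ by some fixed time $T$ with probability more than $a$. Such a disagreement can only occur after time $R$.

Let $L=T+N+b+1$, and overwrite $Y$ with copies of $u$ centered at $-L$ and $L$. This changes neither $Y$ on $B_{R+N}$ nor the evolution of cell $0$ up to time $T$. Let $G$ be the event that $Y^t=Z^t$ on $\{-L,-L+1,L,L+1\}$ for all $t\ge0$. Then $\mathbb P(G)\ge1-2\varepsilon$.

Define $W$ to be $Y^0$ on $J=\{-L+1,\dots,L\}$ and $Z^0$ elsewhere. On $G$, cutting shows that $W^t$ equals $Y^t$ on $J$ and $Z^t$ elsewhere, for all $t\geq0$. This gives the second inequality of (1). Since $J$ is finite, eventual agreement gives the first one for some $M\ge L$.

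Now construct $W_j,M_j$ from $\varepsilon_j=a2^{-j}/4$ and $R_j$, where $R_1=1$ and $R_{j+1}=3M_j+2$. With probability at least $1-3a/4$, each $W_j$ has merged with $Z$ by time $M_j$. On this event, for $i<j$, the disagreements of $W_i$ and $W_j$ with $Z$ always stay at distance at least $3$, so these perturbations can be added.

The perturbation $W_j$ can reach cell $0$ only after time $R_j$. By (1) and Fatou's lemma, infinitely many of them reach it with probability at least $a$. So their sum, which is admissible, differs from $Z$ at cell $0$ infinitely often with probability at least $a/4$. This contradicts eventual agreement. □

*Proof of Proposition 3.1 for $d=1$.* We first show that
$$\eta(N):=\sup_{x,y}\mathbb P\big(\exists t\ge N:\ x^t(0)\ne y^t(0)\big)\longrightarrow0 .$$
Choose $R$ with $\sigma_R\le\varepsilon$. For each $x$ there is a time $s$ with $\mathbb P(x^s=Z^s\text{ on }B_R)\ge1-\varepsilon$. The same $s$ works on a neighborhood of $x$, so by compactness we can take $s\le N$ for a fixed $N$.

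Apply the definition of $\sigma_R$ at time $s$ to the configuration equal to $x^s$ on this event and to $Z^s$ otherwise. We obtain $\mathbb P(\exists t\ge N:x^t(0)\ne Z^t(0))\le2\varepsilon$ for all $x$. Hence $\eta(N)\le4\varepsilon$.

Next, fix $N\geq1$ with $\eta(N)\le1/10$, and $N'\ge N$ with $(4N+1)\eta(N')\le1/10$. A *test* is a pair $(S,\ell)$ of the form $(\{aN\},N)$ or $(aN+B_{2N},N')$, with $a\in\mathbb Z$. Any two trajectories disagree in $S$ at some time $\ge\ell$ with probability at most $1/10$.

Fix $x,y$. A sequence of tests $(S_i,\ell_i)_{1\le i\le n}$ is *passed* if there are times $t_0=0$ and $t_i\ge t_{i-1}+\ell_i$ such that the two trajectories disagree in $S_i$ at time $t_i$. Taking each $t_i$ as early as possible and using the strong Markov property, we see that a given sequence is passed with probability at most $10^{-n}$.

Suppose that $x^t(0)\ne y^t(0)$. By Lemma 2.5(a), there is a path $(w(s))_{0\le s\le t}$ of disagreeing cells, with steps at most $1$, that ends at $0$. Put $n=\lfloor t/N'\rfloor$. We define times $t_i\le iN'$ and integers $a_i$ with $|w(t_i)-a_iN|\le N$, starting from $t_0=0$ and $|a_0|\le t$.

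- If the path visits one of the cells $(a_i\pm2)N$ during $(t_i,t_i+N']$, let $t_{i+1}$ be the first such time and $a_{i+1}N$ the cell visited. Then $t_{i+1}\ge t_i+N$, and we record the test $(\{a_{i+1}N\},N)$.
- Otherwise let $t_{i+1}=t_i+N'$ and record the test $(a_iN+B_{2N},N')$. We can take $a_{i+1}\in\{a_i-1,a_i+1\}$.

The recorded sequence is passed, and it is one of at most $(2t+1)4^n$ sequences. Therefore $p_t\le(2t+1)(2/5)^n$. □

### 3.2 Higher dimensions

Let $d\ge2$. Finitely many blocked cells of a bounded size no longer separate space, so we need another way to confine a perturbation. We will scatter blocking patterns at random. A late cluster of disagreements must avoid them, so it carries information about their positions. But it is too sparse to store that information.

The function $x\mapsto\mathbb E[\tau(x)^\kappa]$ is an increasing limit of locally constant functions. By Baire's theorem it is bounded on some cylinder $[u]$, with $u$ a pattern on $B_b$. Thus
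$$\mathbb P(\tau(x)\ge n)\le Cn^{-\kappa}\qquad\text{for all }x\in[u],\ n\geq1. \tag{2}$$

**Lemma 3.4.** *Let $F$ be an event depending on finitely many letters of two configurations and on finitely many samples with nonnegative time index. Let $\alpha$ be its probability when both configurations equal $Z^0$. For every $\delta>0$ there are $C,\gamma$ such that, for any two trajectories and any $n$, with probability at least $1-Ce^{-\gamma n}$, the number of times $s\in[n,2n)$ at which the time shift of $F$ occurs is within $\delta n$ of $\alpha n$.*

*Proof.* The pair of trajectories is a Feller chain on the compact space $X^2$. From every state it converges in law to $(Z^0,Z^0)$, so it has a unique invariant measure. Consequently, the Cesàro averages of the probabilities of the shifts of $F$ converge to $\alpha$ uniformly in the initial pair.

Cut time into blocks of a large fixed length $J$. In each block, ignore the boundedly many last times at which $F$ involves samples of the next block. Given the past, the expected count in a block is within $\delta J/3$ of $\alpha J$. The Azuma–Hoeffding inequality concludes. □

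Let $x\in X$, let $N$ be a power of $2$, and let $\Lambda\ge100N$ be an integer. Define $Y^0$ by copying $x|_{B_{6N}}$ onto each *window* $\Lambda k+B_{6N}$, $k\in\mathbb Z^d$. Fill the other cells with independent uniform letters, independent of $\omega=(Z,r)$. Let $(Y^t)$ be the resulting trajectory, and set
$$S_n=\{v:\ Y^t(v)\ne Z^t(v)\text{ for some }t\ge n\}.$$

**Lemma 3.5.** *The probability that an infinite cluster of $S_N$ meets $B_{6N}$ is at most $C(N^{-\kappa}\Lambda^{d-1}+N^d/\Lambda)$, where $C$ does not depend on $x,N,\Lambda$.*

*Proof.* All laws here are invariant under $\Lambda\mathbb Z^d$. The *density* of a random set is the average, over one period, of the probability that it contains a cell. Let $U_n$ be the union of the clusters of $S_n$ of diameter at least $n$, and let $g_n$ be its density. The cells within distance $b$ of a window have density $\theta\le CN^d/\Lambda^d$.

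We claim that for every $\eta>0$ there is $C$, independent of $x,N,\Lambda,n$, such that
$$g_{2n}\le\eta g_n+C(n^{-\kappa}+\theta). \tag{3}$$
Taking $\eta=2^{-\kappa-1}$, induction over powers of $2$ gives $g_N\le C(N^{-\kappa}+\theta)$. An infinite cluster that meets $B_{6N}$ has at least $\Lambda/8$ cells in $\{|v|<\Lambda/2\}$. So the probability in the lemma is at most $8\Lambda^{d-1}g_N$, as required. It remains to prove (3).

*A sparse description of $U_{2n}$.* Let $\delta>0$ be chosen later. Apply Lemma 3.4 to the event of disagreement at one cell, for which $\alpha=0$. Averaging over times, we find a deterministic $m\in[n,2n)$ such that
$$W=\{v\in U_n:Y^m(v)\ne Z^m(v)\}$$
has density at most $\delta g_n+Ce^{-\gamma n}$. Let $\hat Y$ be equal to $Y^m$ on $W$ and to a blank symbol elsewhere.

By cutting, $(\hat Y,\omega)$ determines all disagreements inside $U_n$ from time $m$ on. It therefore determines $S_{2n}\cap U_n$, and hence $U_{2n}$. Write $H$ for Shannon entropy and $\mathrm I$ for mutual information. Let $h$ be the upper limit of $H(\hat Y|_Q)/|Q|$ over large cubes $Q$.

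*Lower bound on $h$.* For $v$ at distance more than $b$ from the windows, let $\xi_v$ be the indicator that $Y^0$ shows $u$ on $v+B_b$. Put $a=|\mathcal A|^{-|B_b|}$, which is its mean, and $a_v=\mathbb E[\xi_v\mid\hat Y,\omega]$. Since $U_{2n}$ is a function of $(\hat Y,\omega)$, (2) gives
$$\mathbb P(v\in U_{2n},\ a_v>a/2)\le\frac2a\,\mathbb P(v\in U_{2n},\ \xi_v=1)\le Cn^{-\kappa}.$$
By Pinsker's inequality,
$$\mathrm I(\xi_v;\hat Y,\omega)\ge\frac{a^2}2\,\mathbb P(a_v\le a/2)\ge\frac{a^2}2\,\mathbb P(v\in U_{2n})-Cn^{-\kappa}.$$

Within one residue class modulo $2b+1$, the variables $\xi_v$ are independent of each other and of $\omega$. Summing over the $|B_b|$ classes gives, for every $\ell$,
$$\sum_{v\in Q}\mathrm I(\xi_v;\hat Y|_{v+B_\ell},\omega)\le|B_b|\,H(\hat Y|_{Q+B_\ell}),$$
where the sum is over the cells for which $\xi_v$ is defined. Divide by $|Q|$, let $Q$ grow, and then let $\ell\to\infty$. We get
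$$g_{2n}\le C_1(h+\theta+n^{-\kappa}), \tag{4}$$
where $C_1$ does not depend on $\delta$.

*Upper bound on $h$.* Tile $\mathbb Z^d$ by cubes of side $R\ge2$. We may assume $n>2R$, since (3) is trivial for bounded $n$. It suffices to consider cubes $Q$ made of tiles. Let $\mathcal T$ be the set of tiles of $Q$ that meet $U_n$. Every cell of $U_n$ has at least $R/2$ cells of $U_n$ within distance $R$, so
$$\mathbb E|\mathcal T|\le\frac{2\cdot3^d}{R}\,g_n|Q|+o(|Q|).$$

Declare two tiles adjacent when they touch. Each component of $\mathcal T$ either contains a boundary tile of $Q$ or has at least $n/R$ tiles. At most $K^s$ connected sets of $s$ tiles contain a given tile, where $K=3^de$. Summing over all possible values of $\mathcal T$, we get
$$\log\sum(2K)^{-|\mathcal T|}\le2^{1-n/R}|Q|+o(|Q|).$$
Gibbs' inequality $H(\Xi)\le\mathbb E\,w(\Xi)+\log\sum_\xi e^{-w(\xi)}$ then yields
$$H(\mathcal T)\le\log(2K)\,\mathbb E|\mathcal T|+2^{1-n/R}|Q|+o(|Q|).$$

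Given $\mathcal T$, the pattern $\hat Y|_Q$ is blank outside $R^d|\mathcal T|$ cells. Give each nonblank cell the weight $\beta=\log(|\mathcal A|R^d)$. The same inequality yields
$$H(\hat Y|_Q\mid\mathcal T)\le\beta\,\mathbb E|W\cap Q|+\mathbb E|\mathcal T|.$$
Altogether,
$$h\le\Big(\frac{2\cdot3^d(1+\log 2K)}R+\beta\delta\Big)g_n+C\beta e^{-\gamma n}+2^{1-n/R}.$$
Choose $R$ large and then $\delta$ small, so that the coefficient of $g_n$ is at most $\eta/C_1$. Together with (4), this proves (3). □

*Proof of Proposition 3.1 for $d\ge2$.* Let $e_t$ be the supremum, over pairs $x,y$, of the probability that $x^t\neq y^t$ somewhere in $B_t$. The cube $B_{2t}$ is a union of $2^d$ translates of $B_t$. So Lemma 2.5(a) and the Markov property give $p_{jt}\le(2^de_t)^j$.

Suppose that $p_t$ does not decay exponentially. Then $e_t\ge2^{-d}$ for all $t\geq1$. Comparing both members of a pair with $Z$, we find for every $t\geq1$ a configuration $x$ such that
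$$\mathbb P(x^t\ne Z^t\text{ somewhere in }B_t)\ge2^{-d-1}. \tag{5}$$

A *stage* consists of an integer $M\geq1$ and two patterns $y,z$ on $B_{3M}$ such that:

- $y=z$ outside $B_M$, and $\pi([z])>0$;
- the event $A=\{y^M=z^M\text{ on }B_{2M}\}$ has positive probability.

The event $A$ depends on finitely many samples. There is a stage with $M=1$ and $y=z$.

We show that for every stage there is $c>0$ with the following property. For every sufficiently large power $N$ of $2$, there is a stage $(M',y',z')$ whose patterns extend $y,z$, with $M'\ge2N$ and
$$\mathbb P\big(y'^{\,t}(0)\ne z'^{\,t}(0)\text{ for some }t\in[N,2N]\big)\ge cN^{-d}. \tag{6}$$

Take $x$ from (5) with $t=3N$, and build $Y$ as above with $\Lambda=kN^d$. Let $G$ be the event that all clusters of $S_N$ meeting $B_{6N}$ are finite. Since $\kappa>d(d-1)$, Lemma 3.5 gives $\mathbb P(G^c)\le2^{-d-2}$ if the constant $k$ and then $N$ are large enough. We have $Y^{3N}=x^{3N}$ on $B_{3N}$. Hence some $v\in B_{3N}$ satisfies
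$$\mathbb P\big(G,\ Y^{3N}(v)\ne Z^{3N}(v)\big)\ge2^{-d-2}/|B_{3N}|.$$

Let $A_{v,s}$ be the translate of $A$ by $v$ in space and $s$ in time. Call the time $s$ *favorable* if $Z^s$ shows $z$ on $v+B_{3M}$, $Y^s=Z^s$ on $v+B_{3M+2}$, and $A_{v,s}$ occurs. By Lemma 3.4, except with probability $Ce^{-\gamma N}$, a proportion at least $\pi([z])\mathbb P(A)/2$ of the times in $[N,2N)$ are favorable. So there is a deterministic $s\in[N,2N)$ such that
$$E=G\cap\{Y^{3N}(v)\ne Z^{3N}(v)\}\cap\{s\text{ is favorable}\}$$
has probability at least $2cN^{-d}$, with $c$ independent of $N$.

Let $\zeta$ be the conditional probability of $A_{v,s}\cap\{Y^{3N}(v)\ne Z^{3N}(v)\}$ given $(Y^s,Z^s)$. It depends only on their restrictions to $v+B_{2N}$. We have $\mathbb P(E,\ \zeta<cN^{-d})\le cN^{-d}$, so $E\cap\{\zeta\ge cN^{-d}\}$ has positive probability.

On this event, the union $I$ of the clusters of $S_N$ meeting $B_{6N}$ is finite, and $Y$ eventually agrees with $Z$ on it. Choose $M'\ge\max(2N,3M+2)$ such that, with positive probability, we also have $I\subset v+B_{M'}$ and $Y^{s+M'}=Z^{s+M'}$ on $I$. Keeping the probability positive, fix the set $I$ and the restrictions of $Y^s$ and $Z^s$ to $v+B_{3M'}$.

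Now translate $(v,s)$ to the origin, and define three patterns on $B_{3M'}$:

- $z'$ is the fixed restriction of $Z^s$;
- $w$ equals the fixed restriction of $Y^s$ on $I$, and $z'$ elsewhere;
- $y'$ equals $y$ on $B_{3M}$, and $w$ elsewhere.

Then $z'$ extends $z$, and $\pi([z'])>0$. Relative to $z'$, the pattern $y'$ is the sum of the old perturbation, supported in $B_M$, and the perturbation $w$, supported outside $B_{3M+2}$. On $A$, the old perturbation has vanished by time $M$ and the two can be added. So on $A$, the trajectories of $y'$ and $w$ coincide from time $M$ on.

On the event of positive probability selected above, $A$ occurs, and by cutting, $w$ has merged with $z'$ by time $M'$. Thus $(M',y',z')$ is a stage. Finally, $w$ coincides with the fixed restriction of $Y^s$ on $B_{2N}$, because $I$ contains every disagreement present there. For $N\ge M$, the trajectories of $y'$ and $z'$ therefore differ at cell $0$ at time $3N-s$ with probability at least $\zeta\ge cN^{-d}$. This proves (6).

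We have $\kappa>d(d-1)\ge d$. Iterate the construction, choosing $N$ at step $j$ so large that $cN^{\kappa-d}\ge j$. The stages converge to two configurations $y,z$ that satisfy all the inequalities (6). Hence $\max(\tau(y),\tau(z))$ has an infinite moment of order $\kappa$, which contradicts (i). □

## 4 Sampling the invariant measure

### 4.1 From two trajectories to all of them

The next proposition completes the proof of Theorem 2.2. As in [1], we reduce the number of possible configurations before taking a union bound over them.

**Proposition 4.1.** *If $p_t$ decays exponentially, then $|B_t|q_t\to0$.*

*Proof.* Fix $z\in X$ and a large $t$. To compute $q_t$, it suffices to consider initial configurations equal to $z$ outside $B_t$. Up to time $t$, their trajectories differ from that of $z$ only in $B_{2t}$.

Put $m=\lceil(\log t)^2\rceil$ and tile $\mathbb Z^d$ by cubes of side $m$. Let $\mathcal K$ be the set of tiles that meet $B_{2t}$. The *weight* of a configuration at time $s$ is the number of tiles of $\mathcal K$ on which it differs from $z^s$.

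Among any $j$ tiles, at least $j/3^d$ are at mutual distance more than $2m$, and these evolve independently for $m$ steps. So, conditionally on the past, a given configuration at time $s$ has weight at least $j\geq1$ at time $s+m$ with probability at most
$$|\mathcal K|^j(m^dp_m)^{j/3^d}\le t^{-j}.$$

Let $\ell=m^{d+1}$. A *stall* of size $k\ge1$ occurs at time $s$ if some configuration, equal to $z^s$ outside at most $k$ tiles of $\mathcal K$, has weight at least $k/2$ at each of the times $s+m,\dots,s+\ell m$. Its probability is at most
$$\big(|\mathcal K|\,|\mathcal A|^{m^d}\,t^{-\ell/2}\big)^k\le t^{-(d+2)k}.$$
With probability at least $1-2t^{-d-1}$, there is thus no stall at any time $s<t$. On that event, every positive weight is more than halved within $\ell m$ steps. All the trajectories considered then reach weight zero by time $\ell m(1+\log_2|\mathcal K|)\le t$. Hence $q_t\le2t^{-d-1}$. □

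### 4.2 The algorithm

Here $\rho$ is arbitrary. Take $m$ such that $\lambda=|B_{\rho m}|q_m<1$. The following procedure applies the envelope idea of [4] to $m$ steps at a time. Samples are drawn when first needed and then stored.

**Procedure** Value$(k,j)$:

1. Tabulate the map $x\mapsto\Phi_{-(j+1)m,-jm}(x)(k)$, which depends only on the letters in $k+B_{\rho m}$.
2. If it is constant, return that constant.
3. Otherwise, call Value$(k',j+1)$ for each $k'\in k+B_{\rho m}$, and return the image of the results.

**Corollary 4.2.** *Under (i), the calls Value$(k,0)$ for $k$ in a finite set $K$ return an exact sample of the marginal of $\pi$ on $K$. The expected number of samples and evaluations of $\psi$ is $O(|K|)$.*

*Proof.* Different depths use independent samples. So each initial call generates on average at most $\lambda^j$ calls at depth $j$, and each call has bounded cost. By induction from the deepest calls, Value$(k,j)$ returns $Z^{-jm}(k)$. □

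Blocks are needed. The binary DCA that writes $1$ exactly where it reads $110$ has $q_2=0$. Yet its envelope in the sense of [4] fixes the fully undetermined configuration, so the envelope algorithm never stops.

Condition (iii) involves finitely many updates. Property (i) therefore persists when each local update is modified with a sufficiently small probability. Analogous stability results appear in [7] for nilpotent DCA, and in [1] for exponentially ergodic one-dimensional PCA with positive rates.

## 5 DCA with shift-invariant initial measures

**Theorem 5.1.** *Let $F$ be a DCA on $\mathbb Z$, and let $0$ be a letter. Suppose that for every shift-invariant measure $\mu$, we have $F^t(x)\to0^{\mathbb Z}$ for $\mu$-almost every $x$. Then $F$ is nilpotent. The analogous statement on $\mathbb Z^d$ is false for every $d\ge2$.*

*Proof.* The hypothesis implies that $0^{\mathbb Z}$ is fixed and that every periodic configuration reaches it. We may group cells so that the radius is $1$. Indeed, a measure invariant under a power of the shift is dominated by a multiple of a shift-invariant one.

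For a configuration $p$ with finite support, let $|p|$ be the size of that support, and let $S(p)$ be the set of cells that are nonzero at some time. Call $p$ *mortal* if it reaches $0^{\mathbb Z}$. If $S(p)$ is finite then $p$ is mortal, as we see by repeating $p$ with a large period.

A *piece* is a mortal $p$ such that $S(p)$ is a single cluster. Its *hull* is the smallest interval containing $S(p)$, and has length at most $2|S(p)|$. By cutting, every mortal configuration splits into pieces that evolve separately.

*Step 1: there is $K$ such that $|S(p)|\le K|p|$ for every mortal $p$.* Suppose not. Then we can choose pieces $p_j$, with hull lengths $\ell_j$ and lifetimes $T_j$, such that
$$|p_j|/\ell_j\le2^{-j}/(\ell_i+2T_i+4)\qquad\text{for all }i<j.$$
Place copies of $p_j$ with period $\ell_j+2$, at independent uniform phases. Discard a copy of $p_i$ if its hull is within distance $T_i+2$ of the initial support of a copy of some $p_j$ with $j>i$. The remaining copies satisfy the hypothesis of Lemma 2.5(c), and their sum has a shift-invariant law.

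Cell $0$ is visited by a copy of $p_i$ with probability at least $1/6$. Given this, that copy is discarded with probability at most $2^{-i}$. By Fatou's lemma, with probability at least $1/6$, infinitely many remaining copies visit cell $0$, necessarily at distinct times. This is a contradiction.

*Step 2: every finite configuration is mortal.* Suppose that $S(s)$ is infinite for some finite $s$, which we view as a word. Let $\mathcal C_N$ be the set of shift-invariant measures under which cells $0$ and $1$ are zero at all times $\geq N$ with probability at least $1/2$. These sets are closed and cover the compact space of shift-invariant measures.

By Baire's theorem and the density of periodic measures, some $\mathcal C_N$ contains a neighborhood of the measure carried by the shifts of a periodic configuration $u^\infty$. Increase $N$ so that $F^N(u^\infty)=0^{\mathbb Z}$.

For a large fixed $k$ and every $L\geq1$, the periodic configuration $y=(u^{kL}0^Ls\,0^L)^\infty$ defines a measure in $\mathcal C_N$. So each period of $F^N(y)$ contains two adjacent cells that stay zero forever. Cutting there turns one period of $F^N(y)$ into a mortal configuration $p$.

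The configuration $F^N(y)$ vanishes at distance more than $N$ from the copies of $s$ and from the ends of the blocks $u^{kL}$. So $|p|$ is bounded independently of $L$. But $|S(p)|\to\infty$ as $L\to\infty$, since near $s$ the evolution of $y$ follows that of $s$ for longer and longer. This contradicts Step 1.

*Step 3: nilpotency.* The only measure invariant under both $F$ and the shift is $\delta_{0^{\mathbb Z}}$. By averaging over boxes and compactness, there is $m$ such that every $m\times m$ box in every space-time diagram has at most $m^2/(8K)$ nonzero entries.

Let $p$ be a piece with hull length $\ell\ge m$. Covering the hull by at most $2\ell/m$ intervals of length $m$, we find $t<m$ with $|F^t(p)|\le\ell/(4K)$. By Step 1, $|S(F^m(p))|\le\ell/4$. So the pieces of $F^m(p)$ have hull length at most $\ell/2$.

Pieces with hull length less than $m$ have bounded lifetime. By Steps 1 and 2, a configuration with $n$ nonzero cells therefore dies in time $O(1+\log n)$. Since $F^t(x)(0)$ depends on only $2t+1$ cells, it is identically zero for large $t$.

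*The counterexample.* Törmä [11] constructed a non-nilpotent DCA $\Psi$ on $\mathbb Z$ that fixes $0^{\mathbb Z}$ and has $\delta_{0^{\mathbb Z}}$ as its only invariant measure. We may take its radius to be $1$. We apply the classical error-checking construction (see [5]) to its space-time diagrams.

In a configuration on $\mathbb Z^2$, call a cell *faulty* if its letter is not the one that $\Psi$ computes from the three cells below it. Let $F$ set to $0$ every cell within distance $1$ of a faulty cell, and leave the other cells unchanged.

Each cell changes at most once, so $F^t(x)$ converges to a fixed point $y$. A faulty cell of $y$ would be $0$ and have three zeros below it, which is impossible. So $y$ is a bi-infinite space-time diagram of $\Psi$. If $x$ has a shift-invariant law, so does $y$. The law of a row of $y$ is then $\Psi$-invariant, and $y$ is almost surely zero.

However, $\Psi$ is not nilpotent, so it has a nonzero bi-infinite space-time diagram. This diagram is a nonzero fixed point of $F$, so $F$ is not nilpotent. For $d>2$, apply $F$ separately in parallel planes. □
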